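\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\dd}{\mathscr{D}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\tW}{\widetilde{W}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\RHom}{\mathbb{R}\mathrm{Hom}}
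\newcommand{\mf}{\mathfrak}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title{Affinity of Cherednik algebras on flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the affinity of Etingof's sheaves of Cherednik algebras on any flag variety $G/P$, for any finite group of automorphisms. We also determine exactly when the algebra of global sections has finite global dimension.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}

\subsection{} Let a finite group $W$ act on a smooth variety $X$. Extending the rational Cherednik algebras of \cite{EG}, Etingof \cite{Et} constructed sheaves of algebras $\sH_{\omega,\bc}(X,W)$ deforming $\dd_X\rtimes W$. Here $\omega$ is a twist and $\bc$ is an invariant function on the set of reflections. Write $\gH_{\omega,\bc}(X,W)$ for the algebra of global sections. The sheaf is \emph{affine} if the global sections functor $\Gamma$ is an equivalence onto the category of $\gH_{\omega,\bc}(X,W)$-modules, and \emph{derived affine} if $\RG$ is an equivalence of derived categories. As in \cite{BM}, we call $\Gamma$ \emph{conservative} if it kills no non-zero module.

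Bellamy and Martino \cite{BM} studied affinity for $X=\Ps(V)$ and $W\subset GL(V)$. Let $n=\dim V\ge2$. For a reflection $s\in W$, let $\zeta_s$ be its non-trivial eigenvalue on $V^*$ and put $k_s=2\bc(s)/(1-\zeta_s)$. Let $a_\lambda$ and $b_\lambda$ be the scalars by which
$$
\sum_s k_s(1-\zeta_s s)-n-\omega\qquad\text{and}\qquad \sum_s k_s(1-s)-\omega
$$
act on $\lambda\in\Irr W$. Their theorem says that $\Gamma$ is exact if no $a_\lambda$ lies in $\Z_{\ge0}$, conservative if no $b_\lambda$ lies in $\Z_{>0}$, and so an equivalence if both conditions hold. Bellamy, Feigin and Hird \cite{BFH} used it to prove finiteness of global dimension for Weil generic parameters.

\subsection{} On projective space the complete answer is as follows.

\begin{thm}\label{thm:introP}
Let $W\subset GL(V)$ be finite and $\sH=\sH_{\omega,\bc}(\Ps(V),W)$.
\begin{enumerate}
\item $\sH$ is affine $\iff$ $\Gamma$ is conservative $\iff$ $b_\lambda\notin\Z_{>0}$ for all $\lambda$.
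\item $\Gamma$ is exact $\iff$ $a_\lambda\notin\Z_{\ge0}$ for all $\lambda$ $\iff$ $b_\lambda\notin\Z_{\ge n}$ for all $\lambda$.
\item $\sH$ is derived affine $\iff$ $\Gamma(\sH)$ has finite global dimension $\iff$ $b_\lambda\notin\{1,\dots,n-1\}$ for all $\lambda$.
\end{enumerate}
\end{thm}

\subsection{}\label{sec:intromain} The Beilinson--Bernstein theorem \cite{BB1} holds on every flag variety $G/P$, and our main result settles the question of affinity in that generality. Call a variety \emph{basic} if it is a projective space, a smooth quadric of dimension at least three, or a product of projective lines. For a finite group $W$ of automorphisms of a basic variety and $m\in\Z$, we consider the following elements of a twisted group algebra $R_m$ of $W$, each with an attached integer $d$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{variety}&\text{element of }R_m&d\\ \hline
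\Ps^{n-1}&\eta+m+z&n\\ \hline
\text{quadric in }\Ps^{n-1}&\eta+m+z&n-2\\
&\eta+m+\frac n2-2&2\\ \hline
(\Ps^1)^n&\eta_i+m+z_i+\sum_{j<i}z_{ij}\quad(1\le i\le n)&2
\end{array}
$$
Here $\eta=\omega-\sum_sk_s[Z_s]$, where $Z_s$ is the hypersurface fixed by $s$. The elements $z$, $z_i$ and $z_{ij}$ are the sums $\sum k_s s$ over, respectively, all reflections, those acting on the $i$th line only, and those exchanging the $i$th and $j$th lines. See sections \ref{sec:basic} and \ref{sec:res} for details. The pair $(m,d)$ is a \emph{resonance} if a corresponding element is not invertible. There are finitely many resonances, and finding them is linear algebra in the representations of a finite group.

Every flag variety can be written as
\begin{equation}\label{eq:decomp}
X=Y\times X_1\times\cdots\times X_r .
\end{equation}
Here one $X_j$ is the product of all factors $\Ps^1$ (if there are any), the other $X_j$ are the remaining irreducible factors that are projective spaces or quadrics, and $Y$ is the product of the rest. For $W\subset\Aut X$, let $W_j$ be the subgroup acting on $X_j$ only. The component $\omega_Y$ of the twist is a weight, as in the appendix, and $\rho$ is the half-sum of the positive roots for $Y$.

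\begin{thm}\label{thm:main}
Let $X$ be a flag variety, $W\subset\Aut X$ a finite group, and $\omega,\bc$ arbitrary parameters.
\begin{enumerate}
\item The sheaf $\sH_{\omega,\bc}(X,W)$ is affine if and only if $\Gamma$ is conservative. This holds if and only if $\langle\omega_Y+\rho,\alpha^\vee\rangle\notin\Z_{\le0}$ for all positive roots $\alpha$ and no $(X_j,W_j)$ has a resonance with $m>0$.
\item The sheaf is derived affine if and only if $\gH_{\omega,\bc}(X,W)$ has finite global dimension. This holds if and only if $\langle\omega_Y+\rho,\alpha^\vee\rangle\ne0$ for all roots $\alpha$ and no $(X_j,W_j)$ has a resonance with $0<m<d$.
\end{enumerate}
\end{thm}

\subsection{} The proof has three steps. First, we construct Dunkl operators that change the twist of a module, and use them to split one twist off another. This gives sufficiency. Second, from each resonance with $m>0$ we build a non-zero module without global sections. On quadrics and products of lines these modules need not be coherent over $\cO_X$. Third, we show that the factor $Y$ carries no reflections.

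The splitting method is that of Beilinson and Bernstein, and for trivial $W$ the sufficiency of the conditions is their result \cite{BB1,BB2}. The appendix proves the converse on $G/P$ by standard translation arguments; we claim no novelty for it. The comparison of derived affinity with global dimension follows an idea of McGerty and Nevins \cite{MN}. Losev \cite{Lo} conjectures exact loci of localization for smooth symplectic resolutions, and proves them for quiver varieties of finite and affine type A. Our sheaves quantize instead the orbifolds $[T^*X/W]$.

The operators we use on quadrics are Dunkl analogues of those of Bargmann and Todorov \cite{BT}. They are built locally from the Dunkl angular momenta of \cite{FH}, whose link with sheaves on quadrics is, to our knowledge, due to Feigin and Thompson; see \cite{Th}. The treatment of $(\Ps^1)^n$ was suggested by Gan's reflection functors \cite{Gan}.

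\section{Sheaves of Cherednik algebras}

In this section we recall the definitions and reduce affinity to statements about cohomology.

\subsection{Conventions} We work over $\C$, and $X$ is always a flag variety. Sheaves are taken with respect to the $W$-stable Zariski open sets, and all modules are quasi-coherent over $\cO_X$. Cohomology is computed by the \v{C}ech complex of a finite cover by $W$-stable affine open sets. It therefore agrees with the usual cohomology of the underlying $\cO_X$-module. Complexes may be unbounded. The tangent sheaf is $\Theta$.

\subsection{Dunkl--Opdam operators} A \emph{reflection} is a pair consisting of $s\in W$ and a component $Z_s$ of $X^s$ of codimension one. We denote the pair by $s$. Let $\zeta_s$ be the eigenvalue of $s$ on the conormal bundle of $Z_s$, and put $k_s=2\bc(s)/(1-\zeta_s)$. Let $\dd^\omega$ be the sheaf of differential operators with a $W$-invariant twist $\omega$. Inside the rational sections of $\dd^\omega\rtimes W$, the sheaf $\sH=\sH_{\omega,\bc}(X,W)$ is generated by $\cO_X\rtimes W$ and the operators
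\begin{equation}\label{eq:DO}
\nu+\sum_sk_s\frac{\sigma(\nu)(f_s)}{f_s}(s-1).
\end{equation}
Here $\nu\in\dd^\omega$ has order at most one and symbol $\sigma(\nu)\in\Theta$, and $f_s$ is a local equation of $Z_s$. Etingof's PBW theorem \cite{Et} states that $\gr\sH=\Sym\Theta\rtimes W$ for the order filtration. In particular $\sH(U)$ has finite global dimension when $U$ is affine. Put $\gH=\Gamma(\sH)$.

\subsection{} We consider three properties of $\sH$.
\begin{itemize}
\item[(E)] $H^i(X,M)=0$ for all modules $M$ and all $i>0$.
\item[(C)] A module $M$ with $\Gamma(M)=0$ is zero.
\item[(D)] A complex of modules $M$ with $\RG(M)=0$ is exact.
\end{itemize}
The \v{C}ech resolution is an exact sequence of modules, so (E) is equivalent to exactness of $\Gamma$. Affinity is equivalent to (E) and (C) together, since these say that the compact object $\sH$ is a projective generator.

\begin{lem}\label{lem:reduce}
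Fix one of the properties {\rm(E), (C), (D)}.
\begin{enumerate}
\item If the normal subgroup $W'\subset W$ contains all reflections, then $\sH$ has the property if and only if $\sH'=\sH_{\omega,\bc}(X,W')$ does.
\item A product $\sH_1\boxtimes\sH_2$ on $X_1\times X_2$ has the property if and only if both factors do.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\sH=\bigoplus_{w\in W/W'}w\sH'$, so restriction and induction are exact and faithful. Restriction preserves cohomology. Induction replaces it by a sum of $[W:W']$ copies.

(2) For affine $U\subset X_2$, let $M_U$ be the direct image on $X_1$ of $M|_{X_1\times U}$. The sections over $U$ of the derived direct image of $M$ on $X_2$ are $\RG(X_1,M_U)$. Applying the property on each factor in turn gives it on the product. Conversely, let $j:U\hookrightarrow X_2$ be a non-empty affine open set. The module $j_*(\sH_2|_U)$ has non-zero sections and no higher cohomology. By the K\"unneth formula, its exterior product with a counterexample on $X_1$ is a counterexample on $X_1\times X_2$.
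\end{proof}

\begin{lem}\label{lem:Beil}
Let $\cL$ be very ample, $\delta=\dim X$, and let $M$ be a complex of quasi-coherent sheaves. If the complexes $\RG(M\otimes\cL^{-j})$, $0\le j\le\delta$, vanish, then $M$ is exact. If they have no cohomology in negative degrees, then $M$ has no cohomology sheaves in degrees below $-\delta$.
\end{lem}

\begin{proof}
Choose a finite map $\varphi:X\to\Ps^\delta$ with $\varphi^*\cO(1)=\cL$. By Beilinson's resolution of the diagonal \cite{Be}, $\varphi_*M$ is an iterated extension of the complexes $\RG(M\otimes\cL^{-j})\otimes\Omega^j(j)[j]$ for $0\le j\le \delta$.
\end{proof}

\begin{lem}\label{lem:count}
Let $M$ have an exhaustive filtration $F_0\subset F_1\subset\cdots$ by coherent $\cO_X$-modules. If $H^{p-1}(\gr M)=0$, then $H^{p-1}(M)=0$ and, for every $N$,
$$
\dim H^p(M)\ \ge\ \sum_{r\le N}\big(h^p(\gr_rM)-h^{p+1}(\gr_rM)\big).
$$
\end{lem}

\begin{proof}
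The long exact sequences show that $H^{p-1}(F_r)=0$, that $H^p(F_{r-1})\to H^p(F_r)$ is injective, and that
$(h^p-h^{p+1})(F_r)\ge(h^p-h^{p+1})(F_{r-1})+(h^p-h^{p+1})(\gr_rM)$. Now pass to the direct limit.
\end{proof}

\subsection{Global dimension} The use of Grothendieck duality below is modelled on \cite{MN}.

\begin{prop}\label{prop:gldim}
Property {\rm(D)}, derived affinity of $\sH$, and finiteness of the global dimension of $\gH$ are equivalent.
\end{prop}

\begin{proof}
Let $\cL$ be the anticanonical bundle, which is very ample and $W$-equivariant. The moment map of $T^*X$ is projective and generically finite, and $T^*X$ has trivial canonical bundle. Hence $H^i(T^*X,\cL^m)=0$ for $i>0$ and $m\ge0$, by Grauert--Riemenschneider vanishing; see \cite{Br}. For $m\ge 0$ put $P_m=\sH\otimes_{\cO}\cL^m$. Then $P_m$ has no higher cohomology, and $\gr\Gamma(P_m)=\Gamma(\gr P_m)$ is finitely generated over the noetherian ring $\gr\gH$. Also $\RHom(P_m,M)=\RG(M\otimes\cL^{-m})$.

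Since $\RG(\sH)=\gH$, the unit of the adjunction between $\sH\otimes^{\mathbb L}_{\gH}-$ and $\RG$ is an isomorphism. So $\RG$ kills the cone of the counit, and (D) is equivalent to derived affinity.

Assume derived affinity, and let $N$ be an $\gH$-module. The complex $\mathcal N=\sH\otimes^{\mathbb L}_\gH N$ satisfies $\RG(\mathcal N\otimes\cL^{-m})=\RHom_\gH(\Gamma(P_m),N)$. By Lemma \ref{lem:Beil}, its cohomology lies in degrees $[-\delta,0]$. The category of $\sH$-modules has finite homological dimension, by the \v{C}ech resolution and the finiteness on affine open sets. Hence $\mathrm{Ext}^i_\gH(N,N')=\mathrm{Hom}(\mathcal N,\mathcal N'[i])$ vanishes for $i$ beyond a bound independent of $N$ and $N'$.

Assume conversely that $\gH$ has finite global dimension. Lift a graded free resolution of $\gr\Gamma(P_m)$, with terms of finite rank, to a filtered free resolution $F\to\Gamma(P_m)$. Let $K$ be the cone of $\sH\otimes_\gH F\to P_m$. Then $\RG(\gr K)=0$ and $\RG(K)=0$. Put $K^\vee=\mathcal{H}om_\sH(K,\sH)$. Its associated graded is the $\cO_{T^*X}$-linear dual of $\gr K$. As $\cO_{T^*X}$ is a dualizing sheaf, Grothendieck duality for the moment map gives $\RG(\gr K^\vee)=0$. The filtration on each term of the \v{C}ech complex of $K^\vee$ is exhaustive and bounded below, so $\RHom(K,\sH)=\RG(K^\vee)=0$.

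Now $F$ is homotopy equivalent to a bounded complex of finitely generated projectives. Hence the map $K\to(\sH\otimes_\gH F)[1]$ vanishes in the derived category, and $K$ is isomorphic to a direct summand of $P_m$. Such a summand is generated by its global sections, so $K\simeq0$. Thus every $P_m$ lies in the thick subcategory generated by $\sH$. If $\RG(M)=0$, then $\RG(M\otimes\cL^{-m})=0$ for all $m\ge0$, and $M$ is exact by Lemma \ref{lem:Beil}.
\end{proof}

\section{Homogeneous Dunkl operators}

In this section $X$ is basic. We explain how to construct maps between the twists of an $\sH$-module.

\subsection{Basic varieties}\label{sec:basic} We label the three cases as follows.
\begin{itemize}
\item[(P)] $X=\Ps(V)$, where $n=\dim V\ge2$.
\item[(Q)] $X=\{q=0\}\subset\Ps(V)$, where $q=\frac12\sum x_i^2$ and $n=\dim V\ge5$.
\item[(L)] $X=\prod_{i=1}^n\Ps(L_i)$ and $V=\bigoplus L_i$, where $L_i=\C^2$ with its determinant form $\langle\ ,\ \rangle$.
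\end{itemize}
Let $\hat X\subset V$ be the usual principal $T$-bundle over $X$, with $T=\C^\times$ in the first two cases and $T=(\C^\times)^n$ in the third. \emph{Degrees} $\bm$ lie in $\Z$ or $\Z^n$ accordingly, and an integer $m$ also denotes $(m,\dots,m)$. The functions on $\hat X$ of degree $\bm$ form the sheaf $\cO(\bm)$, and $T$ acts on them by a character $\chi_\bm$. The twist $\omega$ lies in $\C$ or $\C^n$. The sheaf $\dd^\omega$ consists of the differential operators on $\hat X$ of degree zero, with the Euler fields set equal to $\omega$.

A finite group $W\subset\Aut X$ has the form $\tW/T_0$, with $\tW\subset GL(V)$ finite and $T_0=\tW\cap T$. In case (Q), take the preimage of $W$ in $O(V)$. In case (P), take all lifts whose determinant is a $|W|$th root of unity. In case (L), take all lifts to $S_n\ltimes GL_2^n$ whose $n$ blocks have such determinants.

In case (P) we also allow the \emph{linear setting} of \cite{BM}. There $\tW=W\subset GL(V)$, $T_0=1$, and only the reflections of $V$ carry parameters. In every case put
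$$
R_m=\C\tW/(t-\chi_m(t)\mid t\in T_0).
$$
This is a twisted group algebra of $W$.

For each reflection $s$ we fix a lift $\ts\in\tW$ and a homogeneous equation $f_s$ of $Z_s$. In case (P), $f_s$ is linear and $\ts$ fixes $\ker f_s$ pointwise, so that $\ts(f_s)=\zeta_sf_s$. The same holds in case (Q), with $\ts$ an orthogonal reflection and $\zeta_s=-1$. Indeed, $Z_s$ lies in a projectivized eigenspace, and this must be a hyperplane because $X$ contains no linear space of dimension $n-3$.

In case (L) there are two kinds of reflections. Those in the set $\cS_i$ act on $\Ps(L_i)$ only, and are lifted to $GL(L_i)$ as in case (P). Those in $\cS_{ij}=\cS_{ji}$ exchange two lines and act trivially on the others. For these there is $\gamma\in SL_2$ with
$$
\ts(v_i,v_j)=(\gamma^{-1}v_j,\gamma v_i),\qquad f_s=\langle\gamma v_i,v_j\rangle .
$$
Rescaling $\gamma$ multiplies $\ts$ by an element $(t^{-1},t)$ of the kernel of $\chi_m$. So the image of $\ts$ in $R_m$ is canonical, and in all cases $s\mapsto\ts\in R_m$ is compatible with conjugation.

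\subsection{} Write $M(\bm)=\cO(\bm)\otimes_\cO M$.

\begin{defn}
An \emph{operator} $\bm\to\bm'$ is a section of $\cO(\bm')\otimes_\cO\sH\otimes_\cO\cO(-\bm)$. It is a global section unless an open set is specified.
\end{defn}

Operators can be composed, and they induce $\C$-linear maps of sheaves $M(\bm)\to M(\bm')$ that are natural in $M$. We write them as sums $D=\sum_{w\in\tW}D_ww$, where $D_w$ is a rational differential operator on $\hat X$ of degree $\bm'-w\bm$. If $e,e'$ are local generators of $\cO(\bm),\cO(\bm')$, then $e'^{-1}De$ defines a rational section of $\dd^\omega\rtimes W$. The sum $D$ is an operator when all these sections lie in $\sH$. On degree $\bm$ the Euler fields equal $\omega+\bm$, and $t\in T_0$ equals $\chi_\bm(t)$. Homogeneous polynomials are operators, and elements of $R_m$ are operators $m\to m$.

\begin{lem}\label{lem:member}
Let $\xi$ be a polynomial vector field of degree $\bm'-\bm$ tangent to $\hat X$. Let $p_s$ be homogeneous polynomials such that, for local generators $e$ of $\cO(\bm)$, the functions $p_s\ts(e)$ and $\xi(f_s)e$ have the same degree and agree along $f_s=0$. Then
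$$
D=\xi+\sum_s\frac{k_s}{f_s}\big(p_s\ts-\xi(f_s)\big)
$$
is an operator $\bm\to\bm'$.
\end{lem}

\begin{proof}
The section $\nu=e'^{-1}\xi e$ of $\dd^\omega$ has symbol $(e/e')\xi$. Let $f$ be a local equation of $Z_s$ of degree zero. Both $p_s\ts(e)/(e'f_s)$ and $\xi(f_s)e/(e'f_s)$ differ from $\sigma(\nu)(f)/f$ by regular functions. So $e'^{-1}De$ differs from (\ref{eq:DO}) by a section of $\cO_X\rtimes W$.
\end{proof}

\subsection{Splitting} Write $\bm'\preceq\bm$ if there are finitely many operators $A_j:\bm'\to\bm$ and $B_j:\bm\to\bm'$ such that $\sum B_jA_j$ is invertible. This relation is transitive. It implies that $\RG(M(\bm'))$ is a direct summand of a sum of copies of $\RG(M(\bm))$, for every complex of modules $M$. If the $A_j$ are polynomials, we say that $\bm'\preceq\bm$ \emph{polynomially}. This relation is also transitive.

\begin{lem}\label{lem:split}
If $m\preceq0$ for all $m>0$, then {\rm(C)} holds. If $0\preceq m$ polynomially for all $m>0$, then {\rm(E)} holds.
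\end{lem}

\begin{proof}
A non-zero quasi-coherent sheaf $M$ has $\Gamma(M(m))\ne0$ for large $m$. This gives the first claim. For the second, a class $\theta\in H^i(M)$ with $i>0$ comes from a coherent $\cO_X$-submodule $F$. Choose $m$ with $H^i(F(m))=0$. Then every polynomial of degree $m$ kills $\theta$. So the invertible operator $\sum B_jA_j$ kills $\theta$.
\end{proof}

\section{Affinity of Cherednik algebras on basic varieties}

In this section we decide each of (E), (C) and (D) for the basic varieties.

\subsection{Resonances}\label{sec:res} Put $\eta=\omega-\sum_sk_s\deg f_s$. In cases (P) and (Q), set
$$
z=\sum_sk_s\ts,\qquad J(m)=\eta+m+z\in R_m.
$$
In case (L), set $z_i=\sum_{s\in\cS_i}k_s\ts$ and $z_{ij}=\sum_{s\in\cS_{ij}}k_s\ts$. Resonances are then defined by the table in section \ref{sec:intromain}.

\begin{thm}\label{thm:basic}
Let $X$ be basic.
\begin{enumerate}
\item {\rm(E)} holds if and only if there is no resonance with $m\ge d$.
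\item {\rm(D)} holds if and only if there is no resonance with $0<m<d$.
\item {\rm(C)} holds if and only if there is no resonance with $m>0$.
\end{enumerate}
In particular, {\rm(C)} is equivalent to affinity.
\end{thm}

In each of the three cases we first prove sufficiency. For necessity we construct, for each resonance $(m,d)$ with $m>0$, a module $M$ such that
\begin{equation}\label{eq:witness}
M\ne0,\qquad\Gamma(M)=0,\qquad\text{and}\qquad \RG(M)=0\iff m<d .
\end{equation}
Such a module violates (C). It violates (D) if $m<d$, and (E) if $m\ge d$.

\subsection{Projective space}\label{sec:P} Let $x_1,\dots,x_n$ be coordinates on $V$, and let
$$
y_i=\partial_i+\sum_sk_s\frac{\partial_i(f_s)}{f_s}(\ts-1)
$$
be the Dunkl operators of $\tW$. By Lemma \ref{lem:member}, they are operators $m\to m-1$ for every $m$.

\begin{proof}[Proof of Theorem \ref{thm:basic} in case {\rm(P)}]
On degree $m$ we have
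\begin{equation}\label{eq:xy}
\sum_ix_iy_i=J(m),\qquad\sum_iy_ix_i=\eta+m+n+\sum_sk_s\zeta_s\ts .
\end{equation}
The second element is the image of $J(m+n)$ under the isomorphism $R_{m+n}\to R_m$ given by $w\mapsto\det(w|V^*)w$. Thus $m\preceq m-1$ if $J(m)$ is invertible, and $m\preceq m+1$ polynomially if $J(m+n)$ is invertible. Lemma \ref{lem:split} gives sufficiency in (1) and (3). If $J(1),\dots,J(n-1)$ are invertible and $\RG(M)=0$, then $\RG(M(m))=0$ for $0\le m\le n-1$. So $M$ is exact by Lemma \ref{lem:Beil}.

Suppose that the central element $J(m)$ is not invertible. It then kills a simple $R_m$-module $\tau$. Consider the standard module $\C[V]\otimes\tau$ of the rational Cherednik algebra of $\tW$, in which the $y_i$ kill $1\otimes\tau$ \cite{EG}. Off the reflecting hyperplanes it is a $\tW$-equivariant $\dd$-module. The Euler field $\sum x_iy_i+\sum k_s-z$ acts on $1\otimes\tau$ by $\omega+m$. Hence on sections of polynomial degree $-m$ it acts by $\omega$, and $T_0$ acts trivially. So $M=\cO(-m)\otimes\tau$ is a $\dd^\omega\rtimes W$-module off the hyperplanes. Its regular sections are preserved by the $x_iy_j$, which together with $\cO_X\rtimes W$ generate $\sH$. Therefore $M$ is an $\sH$-module. For $m>0$ it satisfies (\ref{eq:witness}) with $d=n$.
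\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:introP}]
In the linear setting $R_m=\C W$, and $J(m)$ acts on $\lambda$ by $m-b_\lambda$. Moreover $a_\lambda=b_{\lambda\otimes\det V^*}-n$. Apply Theorem \ref{thm:basic} and Proposition \ref{prop:gldim}.
\end{proof}

\subsection{Quadrics} Keep the Dunkl operators $y_i$ on $V$. Put $\Delta=\frac12\sum y_i^2$ and $\kappa=\eta+\frac n2$. We use the standard identities
$$
[y_i,y_j]=0,\qquad[y_i,q]=x_i,\qquad[\Delta,x_i]=y_i;
$$
see \cite{He}. Together with (\ref{eq:xy}), they give $[\Delta,q]=\kappa+m$ on degree $m$.

\begin{lem}\label{lem:Y}
The expressions $Y_i=(\kappa+m-2)y_i-x_i\Delta$ induce operators $m\to m-1$ on $X$. If $\kappa+m-2=0$, then $\Delta$ induces an operator $m\to m-2$ on $X$. On degree $m$ we have
\begin{equation}\label{eq:xY}
\sum_ix_iY_i=(\kappa+m-2)J(m),\qquad\sum_iY_ix_i=(\kappa+m)(\eta+m+n-2-z).
\end{equation}
\end{lem}

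\begin{proof}
Cover $X$ by non-empty open sets $U=\{\phi\ne0\}$, where $\phi$ is a $\tW$-invariant homogeneous polynomial of degree $l>0$. Put $\cE_m=\C[V][\phi^{-1}]_m\,\phi^{\omega/l}$, where $\tW$ fixes the formal power. An operator $m\to m'$ over $U$ induces a map $\cE_m/q\cE_{m-2}\to\cE_{m'}/q\cE_{m'-2}$. It is determined by this map, because jets at the points of a free $W$-orbit can be prescribed independently. So it suffices to work over each $U$.

Let $D$ be $Y_i$, or let $D=\Delta$ if $\kappa+m-2=0$. For $F\in\cE_{m-2}$ we have $y_i(qF)\equiv x_iF$ and $\Delta(qF)\equiv(\kappa+m-2)F$ modulo $q$. Thus $D$ maps $q\cE_{m-2}$ to multiples of $q$. We must show that the induced map comes from an operator.

Let $\mathsf B$ be the algebra generated by $\C[V][\phi^{-1}]$, $\tW$ and the elements $L_{ij}=x_iy_j-x_jy_i$. It commutes with $q$. By Lemma \ref{lem:member}, its homogeneous elements induce operators over $U$ in every degree. Put $g_j=\partial_j(\phi)/(l\phi)$ and $N=\sum g_jy_j$. Then $\sum g_jx_j=1$ and $[N,q]=1$. On $\cE_m$ we have
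$$
y_i=\sum_jg_jL_{ji}+x_iN,\qquad 2\Delta=\sum_{i,j}g_iL_{ij}y_j+\sum_ig_iJ(m-1)y_i .
$$
Hence $D=\beta_0+\beta_1N$ on $\cE_m$, with $\beta_0,\beta_1\in\mathsf B$ homogeneous. Since $0\equiv D(qF)\equiv\beta_1F$, the element $\beta_1$ maps $\cE_{m-2}$ to multiples of $q$. But $N\cE_m\subset\cE_{m-2}$. So $D$ and $\beta_0$ induce the same map modulo $q$, as required.

The first identity in (\ref{eq:xY}) follows at once from (\ref{eq:xy}). For the second, put $t=\kappa+m$ and $u=\frac n2-z$. Then $\sum y_ix_i=t+u$, and $\sum x_i\Delta x_i\equiv\sum x_iy_i=t-u$ modulo $q$. Since $Y_i$ is now applied in degree $m+1$, the sum is $(t-1)(t+u)-(t-u)=t(t+u-2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic} in case {\rm(Q)}]
The element $\eta+m+n-2-z\in R_m$ is the image of $J(m+n-2)$ under the isomorphism $w\mapsto\det(w)w$. So (\ref{eq:xY}) gives two statements:
\begin{itemize}
\item $m\preceq m-1$, unless $(m,2)$ or $(m,n-2)$ is a resonance;
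\item $m\preceq m+1$ polynomially, unless $(m+2,2)$ or $(m+n-2,n-2)$ is a resonance.
\end{itemize}
Lemma \ref{lem:split} gives sufficiency in (1) and (3).

The hypothesis of (2) says that $\kappa\ne1$ and that $J(1),\dots,J(n-3)$ are invertible. If $\kappa\notin\Z_{\le0}$, the two statements give $m\preceq0$ for $-1\le m\le n-3$. If $\kappa\in\Z_{\le0}$, they give $m\preceq0$ for $3-n\le m\le1$. Each range consists of $\dim X+1$ consecutive integers, so (D) follows from Lemma \ref{lem:Beil}.

Let $(m,n-2)$ be a resonance with $m>0$. Take the module $\cO(-m)\otimes\tau$ on $\Ps(V)$ from section \ref{sec:P}, and restrict it to $X$. Off the reflecting hyperplanes this is the inverse image of a twisted $\dd$-module. Its regular sections are preserved by the $L_{ij}$. These generate $\sH$ over $\cO_X\rtimes W$, since their symbols generate $\Theta$. Thus $\cO_X(-m)\otimes\tau$ is an $\sH$-module, and it satisfies (\ref{eq:witness}) with $d=n-2$.

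Let $(m,2)$ be a resonance with $m>0$. Define $M$ to be the cokernel of
$$
\sH\otimes\cO(2-m)\longrightarrow\sH\otimes\cO(-m),\qquad h\longmapsto h\circ\Delta .
$$
The symbol of $\Delta$ is the section of $(\Sym^2\Theta)(-2)$ defining the conformal structure of $X$. It is not a zero divisor. Hence $\gr_rM$ is a sum of $|W|$ copies of $G_r(-m)$, where $G_r$ is the trace-free part of $\Sym^r\Theta$. In the usual coordinates for $\mf{so}_n$, the bundle $G_r(-m)$ is irreducible homogeneous with highest weight $(r-m,r,0,\dots,0)$.

We apply Bott's theorem \cite{Bo}. The weight is not dominant, so $H^0(G_r(-m))=0$. If $m=1$, its first two coordinates become equal after adding $\rho$, so all cohomology vanishes. If $m\ge2$ and $r\ge m-1$, the dot action of one simple reflection takes it to the dominant weight $(r-1,r-m+1,0,\dots,0)$. Then $H^1(G_r(-m))\ne0$ and $H^2(G_r(-m))=0$. By Lemma \ref{lem:count}, $\Gamma(M)=0$, $\RG(M)=0$ for $m=1$, and $H^1(M)\ne0$ for $m\ge2$. This is (\ref{eq:witness}).
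\end{proof}

\subsection{Products of projective lines} For $I\subset\{1,\dots,n\}$, let $\tW_I\subset\tW$ be the subgroup acting trivially on every $L_j$ with $j\notin I$. Let $W_I$ be its image in $W$, and $R_{m,I}$ its span in $R_m$. Elements of $R_{m,I}$ are operators $\bm\to\bm$ whenever the entries of $\bm$ indexed by $I$ equal $m$. For $i\in I$, put
$$
J_{I,i}=J_{I,i}(m)=\eta_i+m+z_i+\sum_{j\in I\setminus i}z_{ij}\ \in R_{m,I}.
$$
These generalize the Jucys--Murphy elements. They satisfy $wJ_{I,i}w^{-1}=J_{w(I),w(i)}$ for $w\in\tW$.

\begin{lem}\label{lem:JM}
If $(m,2)$ is not a resonance, then every $J_{I,i}$ is invertible. If it is a resonance, then there are a set $I\ne\emptyset$ and a finite-dimensional $R_{m,I}$-module $\tau\ne0$ killed by $J_{I,i}$ for all $i\in I$.
\end{lem}

\begin{proof}
Let $i\ne j$ lie in $I$, and put $A=J_{I\setminus j,i}$ and $B=J_{I\setminus i,j}$. The group elements occurring in $A$ fix $j$ and preserve $I$. So $A$ commutes with $J_{I,j}=B+z_{ij}$. Every $s\in\cS_{ij}$ conjugates $A$ to $B$, so $z_{ij}A=Bz_{ij}$. Hence $A(B+z_{ij})=(B+z_{ij})A=B(A+z_{ij})$. That is,
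\begin{equation}\label{eq:exchange}
J_{I\setminus j,i}\,J_{I,j}=J_{I\setminus i,j}\,J_{I,i}.
\end{equation}
It follows that the product $J_{\{i_1\},i_1}J_{\{i_1,i_2\},i_2}\cdots J_{\{i_1,\dots,i_n\},i_n}$ does not depend on the ordering $i_1,\dots,i_n$ of $\{1,\dots,n\}$. In a finite-dimensional algebra a product is invertible if and only if every factor is. This proves the first claim.

For the second, choose $I$ minimal such that some $J_{I,i}$ is not invertible. By (\ref{eq:exchange}) and minimality, all $J_{I,i}$ with $i\in I$ have the same non-zero kernel $\tau$ in the regular representation of $R_{m,I}$. Since $\tW_I$ permutes these elements, $\tau$ is a submodule.
\end{proof}

Fix $m$, and let $\bm_I$ be the degree with entries $m$ on $I$ and $m-1$ on the complement $I^c$. For $i\in I$ and $u\in L_i$ we define an operator
$$
y_u:\bm_I\to\bm_{I\setminus i}
$$
by taking $\xi=\partial_u$ in Lemma \ref{lem:member}, with
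$$
p_s=\begin{cases}\langle u,v_i\rangle&\text{if $s\in\cS_{ij}$ and $j\notin I$,}\\ \partial_u(f_s)&\text{otherwise.}\end{cases}
$$
The hypothesis of that lemma only needs checking for $s\in\cS_{ij}$. At a point with $v_j=t\gamma v_i$ we have $\partial_u(f_s)=\langle\gamma u,v_j\rangle=t\langle u,v_i\rangle$. At the same point $\ts(e)=e$ if $j\in I$, and $\ts(e)=te$ if $j\notin I$. The degrees agree in both cases.

\begin{lem}\label{lem:yu}
Let $u_1,u_2$ be a basis of $L_i$, with dual coordinates $x_1,x_2$.
\begin{enumerate}
\item On degree $\bm_I$ we have $\sum_ax_ay_{u_a}=J_{I,i}(m)$.
\item On degree $\bm_{I\setminus i}$, the operator $\sum_ay_{u_a}x_a$ is invertible if $J_{I^c\cup i,i}(m+1)$ is.
\item On degree $\bm_I$ we have $wy_uw^{-1}=y_{wu}$ for $w\in\tW_I$. We also have $y_uy_{u'}=y_{u'}y_u$ for $u\in L_i$ and $u'\in L_j$, where $i\ne j$ lie in $I$.
\end{enumerate}
\end{lem}

\begin{proof}
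Forming the sum in (1) substitutes $v_i$ for $u$ in $p_s$. The result is $f_s$ for $s\in\cS_i$ and for $s\in\cS_{ij}$ with $j\in I$. It is zero otherwise. This gives (1).

Forming the sum in (2) gives $\zeta_sf_s$ for $s\in\cS_i$. For $s\in\cS_{ij}$ it substitutes $\gamma^{-1}v_j$ for $u$, which gives $0$ if $j\in I$ and $-f_s$ if $j\notin I$. Thus
$$
\sum_ay_{u_a}x_a=\eta_i+m+1+\sum_{s\in\cS_i}k_s\zeta_s\ts-\sum_{j\notin I}z_{ij}\ \in R_{m-1,I^c\cup i}.
$$
This is the image of $J_{I^c\cup i,i}(m+1)$ under the isomorphism $R_{m+1}\to R_{m-1}$ given by $w\mapsto\mathrm{sgn}(w)\det(w|V^*)w$. Here $\mathrm{sgn}$ is the sign of the permutation of the lines.

For (3), we claim that a non-zero operator $\bm_I\to\bm_{I'}$ has order at least $|I|-|I'|$. By the PBW theorem, a symbol of order $r$ is a sum of sections of line bundles $\cO(\bm_{I'}-\bm_{w(I)}+2a)$, with $a\in\Z_{\ge0}^n$ and $|a|=r$. At least $|I|-|I'|$ entries of $\bm_{I'}-\bm_{w(I)}$ are negative, and the claim follows. The two differences in (3) have order at most $0$ and $1$ respectively, so they vanish.
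\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:basic} in case {\rm(L)}]
By Lemmas \ref{lem:JM} and \ref{lem:yu}, we have $\bm_I\preceq\bm_{I\setminus i}$ unless $(m,2)$ is a resonance. Likewise $\bm_{I\setminus i}\preceq\bm_I$ polynomially unless $(m+1,2)$ is a resonance. Lemma \ref{lem:split} gives sufficiency in (1) and (3). If $(1,2)$ is not a resonance and $\RG(M)=0$, then $\RG(M(\bm))=0$ for all $\bm\in\{0,1\}^n$. The Euler sequences of the lines extend this to all $\bm\in\Z^n$. So $M$ is exact by Lemma \ref{lem:Beil}.

Now let $(m,2)$ be a resonance with $m>0$, and take $I$ and $\tau$ from Lemma \ref{lem:JM}. The bundle $E=\cO(-\bm_I)\otimes\tau$ is $W_I$-equivariant. Put $P=\sH\otimes_{\cO\rtimes W_I}E$, with the order filtration. Each $\psi\in\tau$ defines a section of $P(\bm_I)$. Let $E'\subset P$ be the $\cO_X$-submodule spanned by the local sections
$$
e_i\,y_u\psi,\qquad i\in I,\quad u\in L_i,\quad\psi\in\tau,
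$$
where $e_i$ is a local generator of $\cO(-\bm_{I\setminus i})$. It is $W_I$-stable by Lemma \ref{lem:yu}(3). Write $\Theta=\Theta_I\oplus\Theta_{I^c}$ according to the factors. We have $\sum_ax_ay_{u_a}\psi=J_{I,i}\psi=0$. By the Euler sequences, $E'$ is therefore a quotient of $\Theta_I\otimes E$. The symbol map is inverse to this quotient map, so $E'\simeq\Theta_I\otimes E$.

Let $M$ be the cokernel of the natural map
$$
\varphi:\sH\otimes_{\cO\rtimes W_I}E'\longrightarrow P,
$$
where $E'$ is placed in filtration degree one. Then $\gr\varphi$ is induced, from $W_I$ to $W$, from the last map of the Koszul complex $\Sym\Theta\otimes\bigwedge^\bullet\Theta_I\otimes E$. So its kernel is generated by the Koszul relations. These are the symbols of the elements
$$
(e\,y_{u'}e_i^{-1})\otimes(e_iy_u\psi)-(e\,y_ue_j^{-1})\otimes(e_jy_{u'}\psi),
$$
where $i\neq j$ lie in $I$, $u\in L_i$, $u'\in L_j$, and $e$ generates $\cO(-\bm_{I\setminus\{i,j\}})$ locally. By Lemma \ref{lem:yu}(3), these elements lie in $\ker\varphi$. Thus $\ker\gr\varphi=\gr\ker\varphi$. Hence $\varphi$ is strict, and
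$$
\gr M=\mathrm{coker}\gr\varphi=\bigoplus_{w\in W/W_I}w\big(\Sym\Theta_{I^c}\otimes E\big).
$$

In particular $M\ne0$. The cohomology of $\gr_rM$ is a fixed number of copies of that of $\bigoplus_a\cO(2a-\bm_I)$, where $a\in\Z_{\ge0}^{I^c}$ and $|a|=r$. Each of these line bundles has degree $-m$ on the lines indexed by $I$. So $\Gamma(M)=0$, and $\RG(M)=0$ if $m=1$.

Let $m\ge2$, and put $p=|I|$ and $l=n-p$. By the K\"unneth formula, $\gr M$ has no cohomology below degree $p$. Moreover $\sum_{r\le N}h^p(\gr_rM)$ grows like a positive multiple of $N^{2l}$, whereas $\sum_{r\le N}h^{p+1}(\gr_rM)=O(N^{2l-2})$. Lemma \ref{lem:count} gives $H^p(M)\ne0$. This proves (\ref{eq:witness}).
\end{proof}

\section{Affinity of Cherednik algebras on flag varieties}

In this section we classify the reflections of flag varieties and deduce the main theorem.

\subsection{Reflections} The group $G=\Aut(X)^\circ$ is semisimple of adjoint type \cite{De}. Its simple factors give the decomposition of $X$ into irreducible flag varieties, and every automorphism of $X$ permutes these.

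\begin{prop}\label{prop:refl}
A reflection of $X$ either exchanges two factors $\Ps^1$, or acts on one irreducible factor which is a projective space or a quadric. In both cases it acts trivially on the other factors.
\end{prop}

\begin{proof}
A cycle of length $l$ on factors of dimension $\delta$ contributes at least $(l-1)\delta$ to the codimension of the fixed locus. A non-trivial action on a single factor contributes at least one. So it suffices to treat $X=G/P$ with $G$ simple and $\dim X\ge2$.

Take $P$ to be the stabilizer of a point $x\in Z_s$. Then $s$ acts on the nilradical $\mf n\simeq T_x^*X$ of its Lie algebra $\mf p$, both as a Lie algebra automorphism and as a reflection. Write $\mf n=\mf n^s\oplus\C e$, with $e$ an eigenvector. Then $[\mf n^s,e]\subset\C e$, so $[\mf n^s,e]=0$ by nilpotence. Thus $e$ is central, and $e\notin[\mf n,\mf n]\subset\mf n^s$.

The centre of $\mf n$ is a simple module for $\mf l=\mf p/\mf n$, because a highest weight vector in it is a highest weight vector of the adjoint representation of $G$. So the centre meets the ideal $[\mf n,\mf n]$ trivially. It follows that $\mf n$ is abelian and is a simple $\mf l$-module. By the classification of parabolic subalgebras with abelian nilradical, the pair $([\mf l,\mf l],\mf n)$ is one of
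$$
(\mf{sl}_a\oplus\mf{sl}_b,\C^a\otimes\C^b),\ \ (\mf{so}_a,\C^a),\ \ (\mf{sl}_a,S^2\C^a),\ \ (\mf{sl}_a,\Lambda^2\C^a),\ \ (\mf{so}_{10},\C^{16}),\ \ (\mf e_6,\C^{27}).
$$
A semisimple subalgebra of $\mf{gl}(\mf n)$ that acts irreducibly and is normalized by a pseudo-reflection equals $\mf{sl}(\mf n)$, $\mf{so}(\mf n)$ or $\mf{sp}(\mf n)$ \cite[Theorem 1.4]{Ka}. This leaves the first family with $\min(a,b)=1$ or $a=b=2$, the second family, the third with $a=2$, and the fourth with $a\le4$. In each of these cases $X$ is a projective space or a quadric.
\end{proof}

\subsection{} We can now assemble the pieces.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The subgroup $W'=W_1\times\cdots\times W_r$ is normal in $W$. By Proposition \ref{prop:refl}, every reflection lies in one of the $W_j$. With respect to (\ref{eq:decomp}) we therefore have
$$
\sH_{\omega,\bc}(X,W')=\dd_Y^{\omega_Y}\boxtimes\sH_1\boxtimes\cdots\boxtimes\sH_r,
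$$
where $\sH_j$ is the Cherednik algebra of $(X_j,W_j)$ with the restricted parameters. By Lemma \ref{lem:reduce}, each of (E), (C), (D) holds for $\sH_{\omega,\bc}(X,W)$ if and only if it holds for every factor. Theorem \ref{thm:basic} and Proposition \ref{prop:TDO} decide (C) and (D) for the factors. They also show that (C) implies (E) for each factor. Proposition \ref{prop:gldim} completes the proof.
\end{proof}

\begin{cor}
Let $S_n$ permute the factors of $(\Ps^1)^n$, with parameter $c$ and twist $\omega$ on each line. The Cherednik algebra is affine if and only if $\omega-lc\notin\Z_{<0}$ for $l=0,1,\dots,2n-2$. Its algebra of global sections has finite global dimension if and only if $\omega-lc\ne-1$ for the same $l$.
\end{cor}

\begin{proof}
Here $R_m=\C S_n$, $k_s=c$ and $\eta_i=\omega-(n-1)c$. Taken together, the Jucys--Murphy elements $\sum_{j<i}(j\,i)$ have as eigenvalues the integers from $1-n$ to $n-1$.
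\end{proof}

\begin{rem}
The proof also shows that $\Gamma$ is exact if and only if it is exact for $\dd_Y^{\omega_Y}$ and no resonance has $m\ge d$. We do not give an explicit criterion for exactness alone on $Y$ when $\omega_Y+\rho$ is singular.
\end{rem}

\section{Appendix: TDOs on $G/P$}

This appendix treats the factor $Y$, on which the Cherednik algebra is a sheaf of twisted differential operators.

\subsection{} Let $Y=G/P$, with $G$ semisimple and simply connected. Let $\mf g$ be its Lie algebra, $B\subset P$ a Borel subgroup, and $\Lambda$ the weight lattice. Twists on $Y$ are the complex weights orthogonal to the coroots of the Levi factor. We normalize them so that, for dominant integral $\omega$, the sheaf $\dd^\omega$ acts on the line bundle $\cO(\omega)$ whose sections have highest weight $\omega$. A weight $\xi$ is \emph{regular} if $\langle\xi,\alpha^\vee\rangle\ne0$ for all roots $\alpha$. It is \emph{regular dominant} if $\langle\xi,\alpha^\vee\rangle\notin\Z_{\le0}$ for all $\alpha>0$.

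\begin{prop}\label{prop:TDO}
For $\dd_Y^\omega$, both {\rm(C)} and affinity are equivalent to $\omega+\rho$ being regular dominant. Property {\rm(D)} is equivalent to $\omega+\rho$ being regular.
\end{prop}

\subsection{Translation functors} Put $\Xi=\omega+\rho+\Lambda$. The hyperplanes of the roots that are integral on $\Xi$ divide it into chambers. Every wall of a chamber contains a point of $\Xi$ lying on no other hyperplane. Let $\xi^+$ be the conjugate of $\xi$, under the integral Weyl group, in the closure of the dominant chamber. Let $\ell(\xi)$ be the number of positive integral roots that are negative on $\xi$. Let $L(\xi)$ be the simple $\mf g$-module of highest weight $\xi-\rho$.

For a $\dd^\omega$-module $M$ on $G/B$ and $\xi\in\Xi$, put $M_\xi=M\otimes\cO(\xi-\rho-\omega)$. If $F$ is a finite-dimensional $\mf g$-module, then $F\otimes M_\xi$ has a natural $\mf g$-stable filtration with factors $M_{\xi+\mu}$. Here $\mu$ runs over the weights of $F$, and lower weights come first.

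Let $\xi$ be regular and let $\xi'\in\Xi$ lie in the closure of its chamber. Let $\mathsf T$ and $\mathsf T'$ be the translation functors from $\xi$ to $\xi'$ and back. They are given by tensoring with the simple module of extremal weight $\pm(\xi'-\xi)$ and projecting to a generalized central character. So they commute with cohomology. Jantzen's determination of the weights that survive the projection, and of the translates of simple modules \cite[Kapitel 2]{Ja}, gives the following.
\begin{enumerate}
\item[(a)] $\mathsf TM_\xi=M_{\xi'}$.
\item[(b)] If $\xi'$ lies only on the hyperplane of $\alpha>0$, and $\langle\xi,\alpha^\vee\rangle>0$, then there is an exact sequence $0\to M_{s_\alpha\xi}\to\mathsf T'M_{\xi'}\to M_\xi\to0$.
\item[(c)] $\mathsf TL(\xi^+)$ equals $L(\xi'^+)$ if $\xi'$ is regular, and is zero otherwise.
\end{enumerate}

\begin{proof}[Proof of Proposition \ref{prop:TDO}]
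Pull-back from $Y$ to $G/B$ is exact and faithful, and it preserves cohomology. We use it without changing notation. If $\omega+\rho$ is regular dominant, then (E) and (C) hold on $G/B$ by \cite{BB1}, and hence on $Y$. If $\omega+\rho$ is regular and $\RG(M)=0$, then (a) gives $\RG(M_\xi)=0$ throughout its chamber. This chamber contains arbitrarily long progressions $\xi,\xi+\rho,\xi+2\rho,\dots$. So $M$ is exact by Lemma \ref{lem:Beil}.

For the converses, choose $\nu\in\omega+\mathrm{Pic}\,Y$ with $\nu+\rho$ regular dominant. Let $j:U\hookrightarrow Y$ be the open $B$-orbit. Then $j_*\cO_U$ is a $\dd^\nu$-module in which $1$ is a highest weight vector of weight $\nu$. The nilradical of $\mathrm{Lie}\,B$ acts locally nilpotently on $\cO(U)$ and kills only the constants. Hence $U(\mf g)\cdot1=L(\nu+\rho)$. The pull-back to $G/B$ of $\dd^\nu\cdot1$ is a non-zero quotient of the localization of this simple module. By \cite{BB1} it equals that localization. Thus the $\dd^\omega_Y$-module $M=(\dd^\nu\cdot1)\otimes\cO(\omega-\nu)$ satisfies $\RG(M_{\nu+\rho})=L(\nu+\rho)$.

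We claim that $\RG(M_\xi)=L(\xi^+)[-\ell(\xi)]$ for regular $\xi\in\Xi$, and that $\RG(M_\xi)=0$ for singular $\xi$. If the claim holds at one point of a chamber, then by (a) and (c) it holds on the closure of that chamber. In particular, the middle term in (b) then has no cohomology. So $\RG(M_{s_\alpha\xi})=\RG(M_\xi)[-1]$. The claim follows by induction on $\ell(\xi)$, starting from $\nu+\rho$.

Take $\xi=\omega+\rho$. The non-zero module $M$ has no global sections unless $\xi$ is regular dominant, and no cohomology at all unless $\xi$ is regular.
\end{proof}

{\small
\begin{thebibliography}{99}

\bibitem{BT} V.~Bargmann and I.~T.~Todorov, \emph{Spaces of analytic functions on a complex cone as carriers for the symmetric tensor representations of $SO(n)$}, J. Math. Phys. 18 (1977).

\bibitem{Be} A.~Beilinson, \emph{Coherent sheaves on $\Ps^n$ and problems of linear algebra}, Funct. Anal. Appl. 12 (1978).

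\bibitem{BB1} A.~Beilinson and J.~Bernstein, \emph{Localisation de $\mf g$-modules}, C. R. Acad. Sci. Paris 292 (1981).

\bibitem{BB2} A.~Beilinson and J.~Bernstein, \emph{A generalization of Casselman's submodule theorem}, in Representation theory of reductive groups, Progr. Math. 40, Birkh\"auser, 1983.

\bibitem{BFH} G.~Bellamy, M.~Feigin and N.~Hird, \emph{Two invariant subalgebras of rational Cherednik algebras}, arXiv:2312.13957.

\bibitem{BM} G.~Bellamy and M.~Martino, \emph{Affinity of Cherednik algebras on projective space}, Algebra Number Theory 8 (2014), no.~5; arXiv:1305.2501.

\bibitem{Bo} R.~Bott, \emph{Homogeneous vector bundles}, Ann. of Math. 66 (1957).

\bibitem{Br} B.~Broer, \emph{Line bundles on the cotangent bundle of the flag variety}, Invent. Math. 113 (1993).

\bibitem{De} M.~Demazure, \emph{Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. 39 (1977).

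\bibitem{Et} P.~Etingof, \emph{Cherednik and Hecke algebras of varieties with a finite group action}, arXiv:math/0406499.

\bibitem{EG} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection algebras, Calogero--Moser space, and deformed Harish-Chandra homomorphism}, Invent. Math. 147 (2002).

\bibitem{FH} M.~Feigin and T.~Hakobyan, \emph{On Dunkl angular momenta algebra}, arXiv:1409.2480.

\bibitem{Gan} W.~L.~Gan, \emph{Reflection functors and symplectic reflection algebras for wreath products}, Adv. Math. 205 (2006).

\bibitem{He} G.~Heckman, \emph{A remark on the Dunkl differential-difference operators}, in Harmonic analysis on reductive groups, Progr. Math. 101, Birkh\"auser, 1991.

\bibitem{Ja} J.~C.~Jantzen, \emph{Moduln mit einem h\"ochsten Gewicht}, Lecture Notes in Math. 750, Springer, 1979.

\bibitem{Ka} N.~M.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, Princeton, 1990.

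\bibitem{Lo} I.~Losev, \emph{Localization theorems for quantized symplectic resolutions}, arXiv:2103.11193.

\bibitem{MN} K.~McGerty and T.~Nevins, \emph{Derived equivalence for quantum symplectic resolutions}, arXiv:1108.6267.

\bibitem{Th} D.~Thompson, \emph{Representation theory of the global Cherednik algebra}, Ph.D. thesis, MIT, 2017.

\end{thebibliography}
}

\end{document}
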